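# RANK-ORDERING STATISTICS OF THE CROSS-OVER BETWEEN TWO POWER LAWS: EXACT AND OPTIMAL CONFIDENCE LIMITS FOR LARGE EARTHQUAKES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The cross-over between the two branches of a power law distribution is usually regarded as ill-defined, and its uncertainty is assessed by simulation. We show that, given two sufficient statistics, the rank of the cross-over has an explicit distribution that contains neither exponent. This leads to a confidence set for the cross-over whose coverage is guaranteed for every catalog size and all values of the parameters.

We also find the best possible accuracy. Let $n_2$ of the $N$ events be expected beyond the cross-over, let $\mu_1<\mu_2$ be the exponents, and let $n_*=\min(n_2,N/n_2)$ be large. There is a sharp transition at $n_2(1-\mu_1/\mu_2)^2=\ln\ln n_*$. Above it, our set locates the logarithm of the cross-over energy with standard error $\sqrt{2/n_2}/(\mu_2-\mu_1)$, and $\mu_2$ is recovered with standard error $\mu_2/\sqrt{n_2}$. No method improves on either constant. Below it, a cross-over at an unknown position cannot even be detected. For $b$-values of 1 and 2 and 50 large earthquakes, the leading-order error is 0.09 magnitude units.

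## 1 Introduction

Size distributions that follow a power law over many decades often steepen among their largest members. The place where this happens marks the scale at which self-similarity fails. For earthquakes it has been tied to the width of the seismogenic zone [*Pacheco et al.*, 1992]. It is hard to measure, because only a few tens of events lie beyond it.

*Sornette et al.* [1996] studied a distribution made of two power laws. They found that the largest events determine the upper exponent fairly well, but none of their three methods located the cross-over accurately. With 50 events expected beyond it, its apparent rank fell between 30 and 100 in only half of their realizations. They had no bound on what a better method could achieve.

*Pisarenko and Sornette* [2004] estimated a cross-over by maximum likelihood, treating the lower branch as known. They obtained errors from the bootstrap, because they considered the Fisher information unusable for a likelihood with a kink. *Corral and González* [2019] also use the bootstrap, and *Maier* [2023] gives likelihood fits for related piecewise laws. For the double Pareto law with a rising lower branch, estimators of the join are known to be asymptotically normal at fixed parameter values [*Hinkley and Revankar*, 1977; *Balakrishna*, 2026]. That limit puts a fixed fraction of the sample beyond the join, which is not the situation of rare events. To our knowledge, no earlier work gives limits for the cross-over with guaranteed coverage, or determines when it can be located at all.

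The closest theory concerns change points in sequences. Exact confidence regions have been obtained there by conditioning on sufficient statistics [*Worsley*, 1986; *Knowles et al.*, 1991], an idea that we borrow. For a jump in a Gaussian mean, *Verzelen et al.* [2023] found an iterated-logarithm detection threshold, together with intervals whose width is optimal up to a constant factor. For the cross-over we obtain the exact constant in both the threshold and the width, with a single procedure.

Consider $N$ independent events with energies $E\ge1$, and rank the values $x=\ln E$ as $x_1\ge\dots\ge x_N$. The two-branch law of *Sornette et al.* [1996] has the continuous density

$$f(x)=f(\tau)\exp[\mu_1(\tau-x)_+-\mu_2(x-\tau)_+],\qquad x\ge0, \tag{1}$$

where $x_+=\max(x,0)$, $\tau=\ln E_c>0$ is the cross-over and $0<\mu_1\le\mu_2$. All three parameters are unknown. If $\mu_1=\mu_2$, every value of $\tau$ describes the same single power law. Let $n_2$ be the expected number of events above $\tau$, and put

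$$\delta=\mu_2-\mu_1,\qquad \sigma=\frac1\delta\sqrt{\frac2{n_2}},\qquad Q=n_2\frac{\delta^2}{\mu_2^2},\qquad n_*=\min\Big(n_2,\frac N{n_2}\Big). \tag{2}$$

Sections 2 and 3 construct a confidence set for $\tau$ that is valid for every $N$. Section 4 shows that its standard error is $\sigma$ as soon as $Q$ exceeds $\ln\ln n_*$ by any fixed factor. Section 5 shows that neither statement can be improved.

We write $\langle\cdot\rangle$ for averages, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $O_P,o_P$ for orders in probability. The total error probability is $\alpha=\alpha_1+\alpha_2$.

## 2 One power law: Exact tests in windows of ranks

We first recall some facts about log-concave densities. This class contains (1) and its truncations, and is closed under convolution. A log-concave density with variance $v$ is at most $v^{-1/2}$ everywhere and at least $v^{-1/2}/8$ at its mean. Its standardized moments are bounded by absolute constants [*Lovász and Vempala*, 2007]. Log-concave densities that converge in law to the normal converge uniformly [*Cule and Samworth*, 2010]. Lyapunov's theorem therefore gives a local limit theorem: the density of a standardized sum of $n$ independent copies of a log-concave variable tends uniformly to $\varphi$, even if the law of the variable changes with $n$.

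We test for a single power law between pairs of ranks, in the spirit of *Dümbgen and Walther* [2008] and *Fryzlewicz* [2024]. Let $j_0=\lfloor\log_2N\rfloor$. For $0\le i<j\le j_0$ with $d=j-i\ge2$, the open window $W=(x_{2^j},x_{2^i})$ contains $n=2^j-2^i-1$ events. Divide $W$ into $d^2$ equal parts, let $\kappa$ be one of the $d^2-1$ division points, and put $g(x)=(x-\kappa)_+$. Let $S$ and $U$ be the sums of $x$ and of $g(x)$ over the events in $W$.

Given the end points, these events, taken in random order, are independent with density proportional to $f$ on $W$. If $\tau\notin W$, their joint density depends only on $S$. Given $S$, they are then uniformly distributed on a hyperplane section of the cube $W^n$. Let $p$ be the probability, under this uniform law, of a value of $U$ no larger than the observed one. It involves no unknown parameter. We call $W$ *significant* if, for some $\kappa$,

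$$p\le\alpha_2\,\frac{w_i+w_{j_0-j}}{2d^4},\qquad w_i=\frac1{\ln(i+e)}-\frac1{\ln(i+1+e)}. \tag{3}$$

Since $\sum_{i\ge0}w_i=1$ and $\sum_{d\ge2}d^{-2}<1$, the thresholds in (3) add up to less than $\alpha_2$. Hence, *with probability at least $1-\alpha_2$, every significant window contains $\tau$.*

We shall need an upper bound on $p$. Consider the densities $f_{\beta,\gamma}\propto\exp[-\beta x-\gamma g(x)]$ on $W$. Let $\hat\beta$ be the maximum likelihood value for $\gamma=0$, so that $S$ equals its mean under $f_{\hat\beta,0}$. For any $\beta$ and any $\gamma\ge0$, let $G$ be the log-likelihood of $f_{\beta,\gamma}$ minus that of $f_{\hat\beta,0}$. Then

$$p\le8\,(v_0/v_1)^{1/2}e^{-G}, \tag{4}$$

where $v_0$ and $v_1$ are the variances of $f_{\hat\beta,0}$ and $f_{\beta,\gamma}$.

To see this, let $s_0,s_1$ be the corresponding densities of $S$. The likelihood ratio of the two conditional laws given $S$ is $e^Gs_0(S)/s_1(S)$. On the hyperplane section it is a non-increasing function of $U$, with mean one under the uniform law. Markov's inequality gives $p\le e^{-G}s_1(S)/s_0(S)$. Log-concavity gives $s_1\le(nv_1)^{-1/2}$ and $s_0(S)\ge(nv_0)^{-1/2}/8$, which proves (4). As (4) holds for all $\beta$ and $\gamma\ge0$, these may be chosen after seeing the data.

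## 3 Two power laws: The rank of the cross-over

For a trial cross-over $t>0$, define

$$K=\#\{i:x_i>t\},\qquad T=\sum_i(x_i-t)_+,\qquad D=\sum_i(t-x_i)_+ .$$

Thus $K$ is the rank of $t$ in the catalog. If $\tau=t$, the joint density of the sample is $f(t)^N\exp(\mu_1D-\mu_2T)$, which is constant once $D$ and $T$ are given. The conditional probability that $K=k$ is therefore proportional to a volume. We choose the $k$ events above $t$, distribute the total $T$ among them, and distribute $D$ among the others in amounts of at most $t$. For $D,T>0$ and $1\le k\le N-1$, this gives

$$\pi(k)\propto\binom Nk\frac{T^{k-1}}{(k-1)!}\,V_{N-k}(D),\qquad V_n(D)=\sum_{\substack{0\le j\le n\\ jt<D}}(-1)^j\binom nj\frac{(D-jt)^{n-1}}{(n-1)!}. \tag{5}$$

Here $V_n$ is the $n$-fold convolution of the indicator function of $[0,t]$. If $T=0$ or $D=0$, then $\pi$ is concentrated at $0$ or $N$. The exponents have disappeared from (5).

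Let $Y$ be an independent uniform variable on $(0,1)$, and put

$$u(t)=\sum_{k<K}\pi(k)+Y\pi(K). \tag{6}$$

Our confidence set is

$$\mathcal C=\{t>0:\ \alpha_1/2<u(t)<1-\alpha_1/2,\ \text{and $t$ lies in every significant window}\}. \tag{7}$$

**Result 1.** *For every $N$ and all parameter values, $u(\tau)$ is exactly uniform, and $\tau\in\mathcal C$ with probability at least $1-\alpha$. Moreover, consider all tests that reject with probability $\alpha'$ whenever $\tau=t$. Among them, the test $u(t)>1-\alpha'$ has the largest derivative of power with respect to $\tau$ at $t$, and the test $u(t)<\alpha'$ has the smallest, simultaneously for all $\mu_1<\mu_2$.*

The first assertion follows from (5), (6) and section 2. For the second, let $\chi$ be such a test. The statistic $(D,T)$ is complete, because the exponents range over a set with non-empty interior. Hence $\chi$ has conditional mean $\alpha'$ given $(D,T)$. The logarithm of (1) is locally Lipschitz in $\tau$, uniformly in $x$, so we may differentiate under the integral. The derivative of the log-likelihood at $\tau=t$ is $\delta(K-\langle K\rangle)$, and that of the power is $\delta\,\mathrm{Cov}(\chi,K)$. For each $(D,T)$, this is maximized by rejecting the largest values of $K$ and minimized by rejecting the smallest. These are the two tests stated.

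The variable $Y$ can be avoided by retaining $t$ when both tails of $\pi$, each including $K$, exceed $\alpha_1/2$. This only enlarges $\mathcal C$ and does not affect the limits below.

The rank test has a simple meaning. Fit the two branches separately, as *Hinkley* [1969] does for intersecting regression lines. The fit above $t$ gives $\lambda_+=K^2/T$ events per unit $x$ at $t$. Below $t$, fit an exponential law truncated to $[0,t]$ by matching the mean. Let $v$ be its variance, let $m=D/(N-K)$, and let $\lambda_-$ be $N-K$ times its density at $t$. Define the mismatch of the two fits by

$$J=\ln(\lambda_+/\lambda_-),\qquad Z(t)=J\sqrt{K/2}. \tag{8}$$

We claim that, along any sequence of data,

$$u(t)-\Phi(Z(t))\to0\qquad\text{if}\quad K\to\infty,\quad \frac KN\to0,\quad \frac{Km^2}{Nv}\to0. \tag{9}$$

Let $F_n$ be the density of a sum of $n$ copies of $t-x$ under the lower fit. Up to a factor independent of $n$, we have $F_n(D)=[\lambda_-/(N-K)]^nV_n(D)$. Substitution in (5) gives

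$$\pi(k)\propto \frac{K^{k-1}e^{-K}}{(k-1)!}\cdot\binom Nk\Big(\frac KN\Big)^k\Big(1-\frac KN\Big)^{N-k}\cdot F_{N-k}(D)\cdot e^{-J(k-K)}. \tag{10}$$

Put $k=K+y\sqrt K$, and suppose first that $Z$ converges to a finite limit. Under the first factor, which is a Poisson law, $y$ tends to a standard normal variable, with convergence of all exponential moments. Divide each of the other factors by its value at $k=K$.

- The binomial factor is then at most 1 and tends to $e^{-y^2/2}$.
- The third factor tends to 1 by the local limit theorem, since $D$ lies $ym[K/((N-k)v)]^{1/2}\to0$ standard deviations from the mean of $F_{N-k}$. By log-concavity it is at most $8[(N-K)/(N-k)]^{1/2}$. This is eventually below $12(1+|y|)$ for all $k$, because $k>N/2$ forces $y\ge\sqrt N$.
- The last factor is $e^{-\sqrt2Zy}$.

These limits are locally uniform in $y$, and the bounds make the product uniformly integrable. Under $\pi$, the limiting density of $y$ is thus proportional to $\exp(-y^2-\sqrt2Zy)$. It gives probability $\Phi(Z)$ to $y\le0$, and $\pi(K)\to0$. Finally, both $\sum_{k<K}\pi(k)$ and $\sum_{k\le K}\pi(k)$ increase when $J$ is increased in (10). Comparison with large finite values of $|Z|$ then settles the cases $Z\to\pm\infty$, and proves (9).

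## 4 Cross-over energies: Width of the confidence set

We now let $N$ and all three parameters vary in any manner such that, for some fixed $\varepsilon>0$,

$$n_*\to\infty,\qquad Q\ge(1+\varepsilon)\ln\ln n_*. \tag{11}$$

The ratio $\mu_2/\mu_1$ may tend to 1 or to infinity. We fix $\alpha$, take $\alpha_2\le\alpha/2$ with $\ln(1/\alpha_2)=o(Q)$, and define $z$ by $\Phi(z)=1-\alpha_1/2$.

**Result 2.** *Under (11) there are asymptotically standard normal variables $Z_0$ and $\zeta$ with the following properties. For every $\eta>0$, with probability tending to one,*

$$\mathcal C\subset\{t:\ |t-\tau-\sigma Z_0|\le(z+\eta)\sigma\}. \tag{12}$$

*If $\alpha_2\to0$, then $\mathcal C$ also contains the same interval with $z-\eta$ in place of $z+\eta$, with probability tending to one. Uniformly over $t\in\mathcal C$, the estimate $K/T$ of* Aki *[1965] and* Hill *[1975] equals $\mu_2[1-(\zeta+o_P(1))/\sqrt{n_2}\,]$.*

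Any fixed small $\alpha_2$ is allowed. So is $\alpha_2=\alpha/(2+\ln\ln\ln N)$ whenever $n_*\ge\ln N$. With that choice the windows cost nothing in the limit, and the midpoint of $\mathcal C$ estimates $\tau$ with standard error $\sigma$.

For the proof, rescale $x$ so that $\mu_2=1$, and write $\mu=\mu_1=1-\delta$. Then $Q=n_2\delta^2$ and $\sigma=\sqrt{2/Q}\to0$. For $s\ge0$, the averages of $K$ and $T$ at $t=\tau+s$ both equal $n_2e^{-s}$. At $t=\tau-s$ they are $n_2\bar K(s)$ and $n_2\bar T(s)$, where

$$\bar K(s)=1+\frac{e^{\mu s}-1}{\mu},\qquad \bar T(s)=1+\int_0^s\bar K. \tag{13}$$

Both functions lie between $1+s$ and $e^s$. Since $\bar K(\tau)=N/n_2$, we have $\tau\to\infty$ and $\mu\tau\le\ln(N/n_2)$.

*The windows exclude distant values.* We show that, for some fixed $R$, a window contained in $[\tau-R,\tau+R]$ is significant with probability tending to one. Fix an integer $r\ge2$, and take $i=\lfloor\log_2n_2\rfloor-r$ and $j=i+2r$. It suffices to consider subsequences along which $\delta$ and $2^i/n_2$ converge. In this step we measure $x$ from $\tau$.

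By (13) and the law of large numbers, the end points of $W$ converge in probability to constants $-A$ and $B$, with $(r-1)\ln2\le A,B<2^r$. We take $R=2^r$. Also $\min(i,j_0-j)=\log_2n_*+O(1)$ and $\ln(1/w_i)\sim\ln i$. By (3) and (4), it is enough to find bounded $\beta$ and $\gamma\ge0$ for which $G$ exceeds a quantity

$$(1+o(1))\ln\ln n_*+o(Q). \tag{14}$$

Let $\Delta$ be the mean of $g$ under $f_{\hat\beta,0}$ minus $U/n$. Let $\tilde g$ be $g$ minus any bounded linear function, and multiply $f_{\hat\beta,0}$ by $e^{-\gamma\tilde g}$. After normalization this is one of the densities $f_{\beta,\gamma}$. Linear functions have equal fitted and observed means, so

$$G=n\big[\gamma\Delta-\tfrac12\gamma^2\,\mathrm{Var}\,\tilde g+O(\gamma^3)\big], \tag{15}$$

where the variance is taken under $f_{\hat\beta,0}$.

Suppose first that $\delta$ has a positive limit. The limiting true and fitted densities on $(-A,B)$ have the same mass and mean, so their difference changes sign at least twice. The logarithm of their ratio is concave and not constant. Hence they cross at exactly two points, and the true density is the larger between them. Subtract from the convex function $g$ its chord through these points. The remainder is non-positive between them, non-negative outside, and not identically zero. Thus $\Delta$ has a positive limit. A small fixed $\gamma$ in (15) gives $G\ge cn_2$ with $c>0$, which exceeds (14) because $Q\le n_2$.

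Suppose next that $\delta\to0$. Then $A+B=2r\ln2$, so we can choose the division point with limit $|\kappa|\le1/r$. Let $\tilde g$ be the residual of $g$ after regression on $1$ and $x$ under $f_{\mu,0}$. Given the end points, the true mean of a bounded function $\psi$ is

$$\langle\psi\rangle-\delta\,\mathrm{Cov}(\psi,x_+)+O(\delta^2),$$

with moments taken under $f_{\mu,0}$. Its sample mean differs from this by $O_P(n^{-1/2})$, which is $o_P(\delta)$ because $Q\to\infty$. The choice $\psi=x$ shows that $\hat\beta-\mu=O_P(\delta)$. Since $\tilde g$ has mean zero and is uncorrelated with $x$, its mean under $f_{\hat\beta,0}$ is $O_P(\delta^2)$. The choice $\psi=\tilde g$ now gives $\Delta=\delta\,\mathrm{Cov}(\tilde g,x_+)+o_P(\delta)$.

Introduce the scalar product $(\psi_1,\psi_2)=\int_{-A}^B\psi_1\psi_2e^{-x}dx$, and note that $n/n_2\to(1,1)$. Provided $(\tilde g,x_+)>0$ in the limit, we may take $\gamma=\Delta/\mathrm{Var}\,\tilde g$ in (15). This gives, in probability,

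$$\frac GQ\to\frac{(\tilde g,x_+)^2}{2(\tilde g,\tilde g)}. \tag{16}$$

As $r\to\infty$, we have $\|x_+\|^2\to2$ and $\|g-x_+\|\to0$. The projection of $x_+$ on the linear functions also tends to zero. Indeed $|(x_+,a+bx)|\le|a|+2|b|$, whereas $\|a+bx\|^2\ge cA(a^2+b^2)$ for $A\ge1$. Hence $\|\tilde g-x_+\|\to0$. The proviso therefore holds for large $r$, and the right side of (16) tends to 1, uniformly over the possible $A$ and $B$. We fix $r$ so that it exceeds $1/(1+\varepsilon/2)$. By (11), $G$ then exceeds (14).

*The rank test resolves nearby values.* We return to the original origin. The following estimates are uniform over $|t-\tau|\le R$. Define

$$\xi=\frac{K(\tau)-n_2}{\sqrt{n_2}},\qquad \zeta=\frac{T(\tau)-K(\tau)}{\sqrt{n_2}}.$$

By the central limit theorem these are asymptotically independent standard normal variables.

In an interval whose expected count is $n'$, the largest fluctuation of the cumulative count is $O_P(\sqrt{n'})$. This follows from Kolmogorov's bound for an empirical distribution function, applied conditionally on the count. Also $T(t)=T(\tau)+\int_t^\tau K$. Therefore $K-\langle K\rangle$ and $T-\langle T\rangle$ are $O_P(\sqrt{n_2})$, and they change by $o_P(\sqrt{n_2})$ over any shrinking neighborhood of $\tau$. It follows that

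$$\ln\lambda_+=\ln\frac{\langle K\rangle^2}{\langle T\rangle}+O_P(n_2^{-1/2}), \tag{17}$$

and that on such a neighborhood the remainder is $(\xi-\zeta+o_P(1))/\sqrt{n_2}$.

For the lower fit, let $\lambda_1(x)=n_2e^{-\mu(x-\tau)}$ be the lower branch, continued beyond $\tau$. Put

$$s=(t-\tau)_+,\qquad q=n_2/N,\qquad \rho=\min(\tau,1/\mu),\qquad \Lambda=\tau/\rho.$$

Eventually $\Lambda\le\ln(1/q)$, so that $q\Lambda^2\to0$.

If the number and the sum of the events below $t$ were $\int_0^t\lambda_1\,dx$ and $\int_0^tx\lambda_1\,dx$, the fit would return the exponent $\mu$ and the value $\lambda_1(t)$ exactly. The true averages differ from these integrals by $O(n_2\delta s^2)$ and $O(n_2\delta s^2\tau)$. The random fluctuations are $O_P(\sqrt N)$ for the number, and $O_P(\rho\sqrt N+\tau\sqrt{n_2})=O_P(\rho\sqrt N)$ for the sum. Thus the relative error of the number, and the error of the mean in units of $\rho$, are both at most

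$$e_1=O(q\Lambda\delta s^2)+O_P(N^{-1/2}).$$

An exponential law on $[0,t]$ with exponent $\beta$ has variance between two positive constants times $\rho^2$ when $|\beta-\mu|\le1/(2\rho)$. The derivative of its mean in $\beta$ is minus this variance. The fitted exponent is therefore $\mu+O(e_1/\rho)$. The derivative in $\beta$ of its log-density at $t$ is at most $t$ in absolute value. Hence

$$\ln\frac{\lambda_-}{\lambda_1(t)}=O(\Lambda e_1)=o(\delta|t-\tau|)+o_P(n_2^{-1/2}). \tag{18}$$

In addition $Km^2/(Nv)=O_P(q\Lambda^2)\to0$, so (9) applies uniformly in $t$.

It remains to evaluate $J_0=\ln[\langle K\rangle^2/(\langle T\rangle\lambda_1(t))]$. At $t=\tau+s$ we have $J_0=-\delta s$ exactly. For $t=\tau-s$, differentiation of (13) gives $\bar K-\mu\bar T=\delta(1+s)$, and then $(\bar K^2-e^{\mu s}\bar T)'=\delta(1+s)e^{\mu s}$. Thus

$$e^{J_0}=1+\frac{\delta}{e^{\mu s}\bar T(s)}\int_0^s(1+s')e^{\mu s'}ds'. \tag{19}$$

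On both sides of $\tau$, therefore, $J_0=-\delta(t-\tau)[1+O(|t-\tau|)]$ and $|J_0|\ge c\delta|t-\tau|$, where $c>0$ depends only on $R$. We combine this with (8), (17) and (18), and put $Z_0=(\xi-\zeta)/\sqrt2$. For every fixed $H$, and a smaller $c$,

$$\begin{aligned}|Z(t)|&\ge c\,|t-\tau|/\sigma-O_P(1),&&|t-\tau|\le R,\\ Z(t)&=Z_0-(t-\tau)/\sigma+o_P(1),\qquad&&|t-\tau|\le H\sigma.\end{aligned} \tag{20}$$

By (9), the values that the rank test retains within distance $R$ of $\tau$ lie between the two intervals of Result 2, with probability tending to one. The first step removes all other values. This proves (12).

For the inner inclusion we must check that no significant window cuts the interval. Section 5 constructs, independently of the present argument, laws with cross-over $\tau\pm H\sigma$ that are mutually contiguous with the true law. Under each, the probability that a significant window misses its cross-over is at most $\alpha_2$. If $\alpha_2\to0$, contiguity makes these probabilities tend to zero under the true law as well. Every significant window then contains $[\tau-H\sigma,\tau+H\sigma]$, and $H$ is arbitrary.

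Finally, $\langle K\rangle=\langle T\rangle$ for $t\ge\tau$. For $t=\tau-s$ we have $(\bar K-\bar T)'=-\delta(\bar K-1)$, so $\bar K-\bar T=O(\delta s^2)$. This is $o(n_2^{-1/2})$ when $s=O(\sigma)$. Hence $K/T=1-(\zeta+o_P(1))/\sqrt{n_2}$ on $\mathcal C$, which completes the proof.

## 5 Cross-over energies: Limits on any method

Let $\mathcal C'$ be any confidence set for $\tau$ with coverage at least $1-\alpha$ for all parameter values, and let $|\mathcal C'|$ be its total length. We first show that the width in Result 2 cannot be reduced.

**Result 3.** *Suppose that $n_*\to\infty$ and $Q\to\infty$. There are two-branch laws $P_h$ with cross-over $\tau+h\sigma$, and with the same $n_2$, $Q$ and $\sigma$ up to factors $1+o(1)$, such that for every $\omega>0$*

$$\lim_{H\to\infty}\ \liminf\ \sup_{|h|\le H}P_h(|\mathcal C'|>\omega\sigma)\ \ge\ 2\,[\,1-\alpha/2-\Phi(\omega/2)\,]. \tag{21}$$

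*The same bound holds for confidence sets for $\mu_2$, with $\mu_2/\sqrt{n_2}$ in place of $\sigma$ and laws whose upper exponent is $\mu_2(1+h/\sqrt{n_2})$.*

The right side of (21) is positive for every width below the limiting width of $\mathcal C$ with $\alpha_2\to0$.

The proof follows Le Cam's method [*van der Vaart*, 1998]. Take $\mu_2=1$ and measure $x$ from $\tau$. Keep $\mu_1$, change $\delta$ to $\delta'=\delta+b/\sqrt{n_2}$, and move the cross-over to $\tau'=a/(\delta\sqrt{n_2})$. Then $\delta'/\delta\to1$ and $\tau'\to0$. The density is multiplied by $e^\psi/\langle e^\psi\rangle$, where $\psi=\delta x_+-\delta'(x-\tau')_+$.

The function $\psi$ vanishes below both cross-overs, is $O(n_2^{-1/2})$ between them, and equals $(a\delta'/\delta-bx)/\sqrt{n_2}$ above both. It thus differs from $(a-bx)1_{x>0}/\sqrt{n_2}$ by a function whose mean square is $o(1/N)$. Also $N\langle\psi\rangle^2\to0$ and $N\langle|\psi|^3e^{|\psi|}\rangle\to0$. Expanding $N\ln\langle e^\psi\rangle$, we find that the likelihood ratio $L$ of the catalog satisfies

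$$\ln L=a\xi-b(\xi+\zeta)-\tfrac12(a^2-2ab+2b^2)+o_P(1). \tag{22}$$

The kink is therefore no obstacle to the use of the Fisher information. We define $P_h$ by $a=\sqrt2h$ and $b=h/\sqrt2$. Then $\tau'=h\sigma$ and $\ln L_h=hZ_0-h^2/2+o_P(1)$. By Le Cam's lemmas, $P_h$ and $P_0$ are mutually contiguous, $L_h$ is uniformly integrable under $P_0$, and $Z_0$ is asymptotically normal under $P_h$ with mean $h$ and variance 1.

If $|\mathcal C'|\le\omega\sigma$, let $\Omega$ be the set of $h\in[-H,H]$ whose cross-over lies in $\mathcal C'$. Otherwise let $\Omega$ be empty. Coverage gives

$$P_h(h\in\Omega)\ge1-\alpha-P_h(|\mathcal C'|>\omega\sigma).$$

The event $|Z_0|>H+\sqrt H$ has $P_h$-probability at most $2\Phi(-\sqrt H)+o(1)$. Off this event we may replace $L_h$ by $\varphi(Z_0-h)/\varphi(Z_0)$, with an error that tends to zero in mean. Since $\Omega$ has length at most $\omega$, we have $\int_\Omega\varphi(Z_0-h)\,dh\le2\Phi(\omega/2)-1$. The $P_0$-average of $1/\varphi(Z_0)$, restricted to $|Z_0|\le H+\sqrt H$, tends to $2(H+\sqrt H)$. Consequently

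$$\frac1{2H}\int_{-H}^HP_h(h\in\Omega)\,dh\le(1+H^{-1/2})\,[2\Phi(\omega/2)-1]+2\Phi(-\sqrt H)+o(1).$$

Letting $H\to\infty$ proves (21). For the exponent, take $a=b=h$. Then (22) becomes $-h\zeta-h^2/2+o_P(1)$, and the same argument applies.

We next show that the threshold (11) cannot be lowered.

**Result 4.** *Fix $0<\varepsilon<1$, and let $\nu\to\infty$ with $\nu\le\sqrt N$. There is a finite family of two-branch laws, all with $n_*$ between $\sqrt\nu$ and $\nu$ up to factors $1+o(1)$ and with $Q=(1-\varepsilon+o(1))\ln\ln n_*$, that has the following property. If one member is selected at random, the law of the catalog is within total variation distance $o(1)$ of that of a single power law. Hence $\mathcal C'$ contains any given $t$ with probability at least $1-\alpha-o(1)$, uniformly in $t$. The family can be chosen with either $n_2\sim n_*$ or $N/n_2\sim n_*$.*

We use a truncated second moment, as in *Ingster and Suslina* [2003]. Take $\mu_1=1$. Place $M\ge\ln\nu/(2\ln\ln\nu)$ cross-overs $\tau_j$, spaced by $\ln\ln\nu$, in either $[\ln(N/\nu),\ln(N/\sqrt\nu)]$ or $[\frac12\ln\nu,\ln\nu]$. Put $m_j=Ne^{-\tau_j}\ge\sqrt\nu$, and define $\delta_j$ by

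$$m_j\delta_j^2=Q_0=(1-\varepsilon)\ln\ln\nu .$$

Uniformly in $j$, we have $\delta_j\to0$, $n_2\sim m_j$ and $Q\sim Q_0$. The likelihood ratio with respect to the single power law is

$$L_j=c_j^{-N}e^{-\delta_jT(\tau_j)},\qquad c_j=1-\frac{e^{-\tau_j}\delta_j}{1+\delta_j}.$$

Under the $j$th law, $\ln L_j$ has mean

$$-\frac{m_j\delta_j}{c_j(1+\delta_j)^2}-N\ln c_j=(1+o(1))\,Q_0$$

and variance $O(Q_0)$. Let $\tilde L_j$ equal $L_j$ when $\ln L_j\le(1+\varepsilon)Q_0$, and zero otherwise. From now on averages refer to the single power law. Chebyshev's inequality under the $j$th law gives $\langle\tilde L_j\rangle\to1$. Also

$$\langle\tilde L_j^2\rangle\le e^{(1+\varepsilon)Q_0}=(\ln\nu)^{1-\varepsilon^2}=o(M).$$

For $\tau_k=\tau_j+s$ with $s\ge\ln\ln\nu$, we use $0\le1-e^{-\delta_j(x-\tau_j)_+}\le\delta_j(x-\tau_j)_+$ and $\langle(x-\tau_j)_+(x-\tau_k)_+\rangle=(2+s)e^{-\tau_k}$. These give

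$$\ln\langle L_jL_k\rangle\le\frac{N\delta_j\delta_k(2+s)e^{-\tau_k}}{c_jc_k}=\frac{Q_0(2+s)e^{-s/2}}{c_jc_k}\to0 .$$

Thus $M^{-1}\sum\tilde L_j\to1$ in mean square. The discarded part is non-negative and has mean $o(1)$, so $M^{-1}\sum L_j\to1$ in mean. This is the statement about total variation. Under a single power law every $t$ is a true cross-over, and so belongs to $\mathcal C'$ with probability at least $1-\alpha$. This proves Result 4.

## 6 Application to earthquake catalogs

For seismic moments, a unit of moment magnitude corresponds to $1.5\ln10$ units of $x$, and the $b$-values are $b_i=1.5\mu_i$. The optimal standard error of the cross-over magnitude is therefore

$$\sigma_M=\frac{1}{(b_2-b_1)\ln10}\sqrt{\frac2{n_2}}. \tag{23}$$

The synthetic tests of *Sornette et al.* [1996] have $b_1=1$, $b_2=2$, $n_2=50$ and $N=10^5$. Then $Q=12.5$, compared with $\ln\ln n_*=1.4$, and (23) gives $\sigma_M=0.087$. The corresponding 50% interval is 0.12 magnitude units wide. Their 50% range, from rank 30 to rank 100, corresponds through (13) to 0.29 units; for the Harvard catalog they quote magnitudes 7.1 to 7.6. For $\mu_2$, Result 2 gives an error of 0.19, whereas their tests gave about 0.3 together with a downward shift. To leading order, much of the scatter they found comes from the methods and can be removed.

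These figures are large-sample formulas evaluated at $n_2=50$. We have not assessed the corrections at that size, where the thresholds (3) may be conservative, and we have not reanalyzed any catalog. The coverage in Result 1 needs no approximation, but it does assume independent events with accurately measured sizes.

It is not known that the branch for large earthquakes is a power law, and a gamma distribution is a serious competitor [*Sornette et al.*, 1996; *Serra and Corral*, 2017]. The construction helps here in two ways.

First, the law of the events in a window below $\tau$ does not depend on the upper branch. Whatever the form of that branch, $\tau$ lies below the upper end of every significant window with probability at least $1-\alpha_2$.

Second, an empty $\mathcal C$ rejects the whole family (1) at level $\alpha$, and this test is consistent against the gamma law. Take a density proportional to $E^{-1-\mu}e^{-E/E_c}$ with fixed $\mu>0$, and fix $\alpha_2$. Let the expected number $n_c$ of events above $E_c$ tend to infinity, with $N/n_c\to\infty$. The log-density of $x$ is strictly concave. The argument following (15) therefore applies to both windows $(i,i+2)$ and $(i+2,i+4)$, where $i=\lfloor\log_2n_c\rfloor$. Both are significant with probability tending to one. Since they are disjoint, $\mathcal C$ is then empty.

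## 7 Summary

The rank of the cross-over between two power laws has the exact conditional distribution (5), which is free of both exponents. Combined with exact tests in windows of ranks, it gives confidence limits that are valid for any catalog size.

For rare large events, the attainable accuracy is governed by $Q=n_2(1-\mu_1/\mu_2)^2$. When $Q$ is below $\ln\ln n_*$ by a fixed factor, a cross-over at an unknown position cannot be distinguished from no cross-over. When $Q$ is above it by a fixed factor, our limits already have the smallest possible width, and the upper exponent is estimated with the smallest possible error. The same results apply to any size distribution with two power law branches.

## References

- Aki K., Maximum likelihood estimate of $b$ in the formula $\log N=a-bM$ and its confidence limits, Bull. Earthquake Res. Inst. Tokyo Univ., **43**, 237-239, 1965.
- Balakrishna N., Robust M-estimation for spliced power-law models under cusp-type non-regularity, arXiv:2610.30624, 2026.
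- Corral Á. and Á. González, Power law size distributions in geoscience revisited, Earth Space Sci., **6**, 673-697, 2019.
- Cule M. and R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, Electron. J. Statist., **4**, 254-270, 2010.
- Dümbgen L. and G. Walther, Multiscale inference about a density, Ann. Statist., **36**, 1758-1785, 2008.
- Fryzlewicz P., Narrowest significance pursuit: inference for multiple change-points in linear models, J. Amer. Statist. Assoc., **119**, 1633-1646, 2024.
- Hill B.M., A simple general approach to inference about the tail of a distribution, Ann. Statist., **3**, 1163-1174, 1975.
- Hinkley D.V., Inference about the intersection in two-phase regression, Biometrika, **56**, 495-504, 1969.
- Hinkley D.V. and N.S. Revankar, Estimation of the Pareto law from underreported data: a further analysis, J. Econometrics, **5**, 1-11, 1977.
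- Ingster Yu.I. and I.A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer, New York, 2003.
- Knowles M., D. Siegmund and H. Zhang, Confidence regions in semilinear regression, Biometrika, **78**, 15-31, 1991.
- Lovász L. and S. Vempala, The geometry of logconcave functions and sampling algorithms, Random Structures Algorithms, **30**, 307-358, 2007.
- Maier B.F., Maximum-likelihood fits of piece-wise Pareto distributions with finite and non-zero core, arXiv:2309.09589, 2023.
- Pacheco J.F., C.H. Scholz and L.R. Sykes, Changes in frequency-size relationship from small to large earthquakes, Nature, **355**, 71-73, 1992.
- Pisarenko V.F. and D. Sornette, Statistical detection and characterization of a deviation from the Gutenberg-Richter distribution above magnitude 8, Pure Appl. Geophys., **161**, 839-864, 2004.
- Serra I. and Á. Corral, Deviation from power law of the global seismic moment distribution, Sci. Rep., **7**, 40045, 2017.
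- Sornette D., L. Knopoff, Y.Y. Kagan and C. Vanneste, Rank-ordering statistics of extreme events: application to the distribution of large earthquakes, J. Geophys. Res., **101**, 13,883-13,893, 1996.
- van der Vaart A.W., *Asymptotic Statistics*, Cambridge Univ. Press, Cambridge, 1998.
- Verzelen N., M. Fromont, M. Lerasle and P. Reynaud-Bouret, Optimal change-point detection and localization, Ann. Statist., **51**, 1586-1610, 2023.
- Worsley K.J., Confidence regions and tests for a change-point in a sequence of exponential family random variables, Biometrika, **73**, 91-104, 1986.
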